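\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\hG}{\widehat G}
\newcommand{\hPhi}{\widehat\Phi}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the concentration of ground states for a nonlinear Maxwell-Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ding and Xu on the system
\[
\left\{
\begin{aligned}
&\alpha\cdot(i\eps\nabla+Q\mathbf A)w-a\beta w-\omega w-QA_0w=P\,g(|w|)w,\\
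&-\Delta A_k=4\pi Q\,(\alpha_kw)\cdot\bar w,\qquad k=0,1,2,3,
\end{aligned}\right.
\]
in $\R^3$. For small $\eps$, least energy solutions exist, form a compact set, decay exponentially and concentrate at the maxima of $P$. Maximizing a penalized action over a large ball turns this strongly indefinite problem into an ordinary mountain pass problem. No cut-off functional, Nehari manifold, linking theorem or earlier result on the limit equation is needed. For $C^1$ regularity at the zeros of a solution, and only there, we assume a H\"older condition on the nonlinearity which the original proof uses without stating it.
\end{abstract}

\section{Introduction and main result}

The Maxwell-Dirac system describes a particle of spin $1/2$ interacting with its own electromagnetic field. In units where the speed of light is $1$, it couples the Dirac equation
\[
i\hbar\partial_t\psi+\alpha\cdot(i\hbar\nabla+q\mathbf A)\psi-qA_0\psi-a\beta\psi=0,
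\qquad \psi(t,x)\in\C^4,
\]
to Maxwell's equations for $A_0$ and $\mathbf A=(A_1,A_2,A_3)$, with sources $q(\alpha_k\psi)\cdot\bar\psi$. Here $a>0$ is the mass, $q$ is the charge, $\alpha_0=I$ and $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute in pairs and have square $I$.

The study of the Cauchy problem goes back to Gross \cite{Gross}, and its limit $\hbar\to0$ is treated in \cite{SM}. Stationary solutions were constructed by Esteban, Georgiev and S\'er\'e \cite{EGS} and by Abenda \cite{Abenda}. Ding and Xu \cite{DX} added a self-coupling, allowed the charge to vary in space, and studied the stationary system
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\alpha\cdot(i\eps\nabla+Q(x)\mathbf A)w-a\beta w-\omega w-Q(x)A_0w=P(x)g(|w|)w,\\
&-\Delta A_k=4\pi Q(x)(\alpha_kw)\cdot\bar w,\qquad k=0,1,2,3,
\end{aligned}\right.
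\end{equation}
as $\eps=\hbar\to0$. With $G(s)=\int_0^sg(t)t\,dt$, their hypotheses are as follows.
\begin{itemize}
\item[$(g_1)$] $g(0)=0$, $g\in C^1(0,\infty)$, $g'>0$ on $(0,\infty)$, and $g(s)\le c_1(1+s^{p-2})$ for some $p\in(2,3)$ and $c_1>0$.
\item[$(g_2)$] For some $\sigma,\theta>2$ and $c_0>0$, one has $c_0s^\sigma\le G(s)\le g(s)s^2/\theta$ on $(0,\infty)$.
\item[$(Q_0)$] $Q$ is bounded, Lipschitz and nonnegative.
\item[$(P_0)$] $P$ is bounded and Lipschitz, $b:=\inf P>0$, and $\limsup_{|x|\to\infty}P(x)<m:=\max P$.
\end{itemize}
Put $\mathscr P=\{x:P(x)=m\}$. As in \cite{DX}, a solution is a spinor $w\in H^{1/2}(\R^3,\C^4)$, the $A_k$ being the Newtonian potentials of their sources. It has \emph{least energy} if it is nonzero and minimizes the action, defined in Section 2, among all nonzero solutions.

\begin{Thm}\label{main}
Let $\omega\in(-a,a)$ and assume $(g_1)$, $(g_2)$, $(Q_0)$, $(P_0)$. Fix $0<c<\kappa:=\sqrt{a^2-\omega^2}$. For all small $\eps>0$ the following hold.
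\begin{itemize}
\item[$(i)$] System \eqref{system} has a least energy solution. Every such solution $w_\eps$ lies in $W^{1,q}$ for $2\le q<\infty$, is differentiable everywhere, and is $C^1$ off its zero set. If $z\mapsto g(|z|)z$ is H\"older continuous near $0\in\C^4$, then $w_\eps\in C^1(\R^3)$.
\item[$(ii)$] The least energy solutions form a compact subset of $W^{1,q}$ for $2\le q<\infty$.
\item[$(iii)$] The function $|w_\eps|$ attains its maximum, and any maximum points $x_\eps$ satisfy $\dist(x_\eps,\mathscr P)\to0$. Every sequence $\eps\to0$ has a subsequence along which $w_\eps(\eps x+x_\eps)$ converges, uniformly and in each of these spaces $W^{1,q}$, to a least energy solution of
\begin{equation}\label{limit}
i\alpha\cdot\nabla u-a\beta u-\omega u=m\,g(|u|)u.
\end{equation}
\item[$(iv)$] $|w_\eps(x)|\le C\exp(-c|x-x_\eps|/\eps)$, with $C$ independent of $\eps$ and $w_\eps$.
\end{itemize}
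\end{Thm}

\begin{Rem}
This is \cite[Theorem 1.1]{DX}, where convergence is also proved along subsequences. One clause differs: $C^1$ regularity on all of $\R^3$ is asserted there for $P,Q\in C^{1,1}$, with no further condition on $g$.

The proof in \cite{DX} does need such a condition. It rests on the claim that the action is $C^2$ (Lemma 2.1 there). Take a real test function $\chi\ne0$ and a test spinor $\psi$ equal to a constant unit vector on the support of $\chi$. The second derivative of $\int PG(|w|)$ at $s\psi$ in the direction $\chi\psi$ is $(g(s)+sg'(s))\int P\chi^2$. So the claim forces $sg'(s)$ to be bounded near $0$, and then $g(|z|)z$ is Lipschitz near $0$.

Thus $(i)$ gives the $C^1$ clause for every $g$ to which that proof applies, and for merely Lipschitz $P,Q$. If $g(|z|)z$ is not H\"older continuous near $0$, we do not prove that $\nabla w_\eps$ is continuous at possible zeros of $w_\eps$, and we do not know whether it is. All other assertions are proved under exactly the hypotheses of \cite{DX}.
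\end{Rem}

Set $u(x)=w(\eps x)$, $P_\eps(x)=P(\eps x)$, $Q_\eps(x)=Q(\eps x)$ and $L=i\alpha\cdot\nabla-a\beta-\omega$. Solving the Poisson equations turns \eqref{system} into
\begin{equation}\label{eq}
Lu=M_\eps[u]u+P_\eps\,g(|u|)u,
\end{equation}
where $j_u=\big((\alpha_ku)\cdot\bar u\big)_{k=1}^3$ and $M_\eps[u]$ is the matrix potential
\[
M_\eps[u](x)=\eps^2Q_\eps(x)\int\frac{Q_\eps(y)}{|x-y|}\big(|u(y)|^2I-\alpha\cdot j_u(y)\big)\,dy.
\]

The case of a pure power with $Q=0$ is due to Ding \cite{Ding}. The action of \eqref{eq} is strongly indefinite, and its Maxwell term is not convex. The proof in \cite{DX} therefore bounds Cerami sequences, cuts off the Maxwell term, applies the reduction of \cite{Ack2}, and minimizes on a Nehari manifold. It imports the theory of \eqref{limit} from earlier papers, and ends with a bootstrap and a differential inequality for $|u|^2$. Critical growth is considered in \cite{DWX}. The cut-off method is used again for Dirac-Klein-Gordon systems in \cite{DX2,DYD}, and linking arguments for related systems appear in \cite{DX2,ZTZ}.

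We replace the cut-off, the reduction and the Nehari manifold by one formula. If $\Phi_\eps$ is the action and $E^+$ is the positive spectral subspace of $L$, we consider
\[
I_\eps(\varphi)=\max_{\|z\|\le\eps^{-1/2}}\big\{\Phi_\eps(z)-\|z^+-\varphi\|^2\big\},\qquad\varphi\in E^+.
\]
This is a $C^1$ functional with an evident mountain pass geometry. The multiplier of the constraint has a favourable sign, so a single compactness lemma removes the constraint, produces solutions, and locates them. One contraction argument then gives boundedness and decay together.

The formula for $I_\eps$ is a partial Moreau envelope \cite{Moreau}, or a form of Toland's duality \cite{Toland}. Sign conditions on the boundary of a ball occur in Schechter's bounded mountain pass lemma \cite{Schechter}. The positivity of the Maxwell term comes from \cite{EGS}, and our Cauchy-Schwarz estimate for its gradient is modelled on Ackermann's treatment of nonlocal terms \cite{Ack1}. The estimate of the local term in Lemma \ref{apriori} is standard (compare \cite{BX}). Lemma \ref{level}(2) is a variant of an inequality of Szulkin and Weth \cite{SW}. The contraction argument follows the regularity methods of \cite{BK,CL}. The only critical point theorem we quote is the classical mountain pass theorem.

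\section{The variational framework}

\subsection{The functional setting and notations}

We take $0<\eps\le1$ and translate so that $0\in\mathscr P$. We write $|\cdot|_q$ for the $L^q$ norm, and $C$ for constants independent of $\eps$.

The symbol of $L$ has eigenvalues $\pm\sqrt{a^2+|\xi|^2}-\omega$. Hence
\[
\inp uv=\Re\int|L|^{1/2}u\cdot\overline{|L|^{1/2}v}
\]
is a real inner product on $E=H^{1/2}(\R^3,\C^4)$, and its norm $\|\cdot\|$ is equivalent to the usual one. The spectral projections of $L$ give an orthogonal, translation invariant splitting $E=E^+\oplus E^-$, $u=u^++u^-$. The space $E$ embeds in $L^q$ for $2\le q\le3$, and compactly in $L^q_{loc}$ for $q<3$. When we extract a weakly convergent subsequence, we also take it to converge almost everywhere. Derivatives of functionals are identified with elements of $E$.

The action is
\[
\Phi_\eps(u)=\tfrac12\big(\|u^+\|^2-\|u^-\|^2\big)-\Gamma_\eps(u)-\Psi_\eps(u),
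\]
where $\Psi_\eps(u)=\int P_\eps G(|u|)$ and
\begin{align*}
\Gamma_\eps(u)&=\frac14\int M_\eps[u]u\cdot\bar u\\
&=\frac{\eps^2}4\iint\frac{Q_\eps(x)Q_\eps(y)}{|x-y|}\big(|u(x)|^2|u(y)|^2-j_u(x)\cdot j_u(y)\big)\,dx\,dy.
\end{align*}

Letting $s\to0$ in $(g_2)$ gives $0\le g(0+)/2\le g(0+)/\theta$, so $g$ is continuous at $0$. Put
\[
\hG(s)=\tfrac12g(s)s^2-G(s)\ge\big(\tfrac12-\tfrac1\theta\big)g(s)s^2,
\qquad g_\delta=\max\{g-\delta,0\}\quad(\delta>0).
\]
Where $g(s)>\delta$, the variable $s$ is bounded away from $0$, so $g(s)\le C_\delta s^{p-2}$. With $p'=p/(p-1)$ it follows that
\begin{equation}\label{g}
\begin{gathered}
g\le\delta+g_\delta,\qquad g_\delta(s)\le C_\delta s^{p-2},\\
(g_\delta(s)s)^{p'}+g_\delta(s)^{p/(p-2)}\le C_\delta\hG(s).
\end{gathered}
\end{equation}
In particular $\Psi_\eps$ is $C^1$ and $\Psi_\eps'$ is weakly sequentially continuous. Since $G'(s)=g(s)s$ is nonnegative and increasing, $\Psi_\eps$ is convex.

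\subsection{Technical results}

\begin{Lem}\label{maxwell}
The matrix $M_\eps[u](x)$ is Hermitian and nonnegative. The functional $\Gamma_\eps$ is smooth and nonnegative, $\inp{\Gamma_\eps'(u)}v=\Re\int M_\eps[u]u\cdot\bar v$, and
\[
|M_\eps[u]|_6+\|\Gamma_\eps''(u)\|\le C\eps^2\|u\|^2,\qquad
\|\Gamma_\eps'(u)\|\le C\eps\,\Gamma_\eps(u)^{1/2}\|u\|.
\]
If $u_n\wto u$, then $\Gamma_\eps(u)\le\liminf\Gamma_\eps(u_n)$ and $\Gamma_\eps'(u_n)\wto\Gamma_\eps'(u)$.
\end{Lem}

\begin{proof}
For $\xi\in\R^3$ we have $(\alpha\cdot\xi)^2=|\xi|^2I$. This gives first $|j_u|\le|u|^2$, and then $0\le|u|^2I-\alpha\cdot j_u\le2|u|^2I$. So $M_\eps[u]\ge0$, and the double integral defining $\Gamma_\eps$ has a nonnegative integrand. Fatou's lemma gives the lower semicontinuity.

Convolution with $|x|^{-1}$ is bounded from $L^{6/5}$ to $L^6$, and $E\subset L^{12/5}$. This bounds $|M_\eps[u]|_6$ and shows that $\Gamma_\eps$ comes from a real $4$-linear form on $E$ of norm at most $C\eps^2$. Smoothness, the formula for $\Gamma_\eps'$ and the bound on $\Gamma_\eps''$ follow. By the Cauchy-Schwarz inequality for the nonnegative form defined by $M_\eps[u]$,
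\[
\inp{\Gamma_\eps'(u)}v^2\le4\Gamma_\eps(u)\int M_\eps[u]v\cdot\bar v\le C\eps^2\,\Gamma_\eps(u)\|u\|^2\|v\|^2.
\]

Finally, if $u_n\wto u$, then $|u_n|^2\wto|u|^2$ and $j_{u_n}\wto j_u$ in $L^{6/5}$. Hence $M_\eps[u_n]\wto M_\eps[u]$ in $L^6$. As $u_n\to u$ in $L^2_{loc}$, we can pass to the limit in $\inp{\Gamma_\eps'(u_n)}v$ for $v\in C_c^\infty$. Such $v$ are dense, and $\Gamma_\eps'(u_n)$ is bounded.
\end{proof}

Thus $\Phi_\eps$ is $C^1$, and its critical points are the solutions of \eqref{eq}. We shall use
\[
\hPhi_\eps(u):=\Phi_\eps(u)-\tfrac12\inp{\Phi_\eps'(u)}u=\Gamma_\eps(u)+\int P_\eps\hG(|u|),
\]
a sum of two nonnegative terms.

\begin{Lem}\label{apriori}
For every $u\in E$,
\begin{equation}\label{bound}
\tfrac34\|u\|\le\|\Phi_\eps'(u)\|+C\eps\,\hPhi_\eps(u)^{1/2}\|u\|+C\min\big\{|u|_p^{p-1},\,\hPhi_\eps(u)^{1/p'}\big\}.
\end{equation}
There is $r>0$, independent of $\eps$, such that nonzero critical points of $\Phi_\eps$ have norm greater than $r$, and $\Phi_\eps\ge r^2/4$ on $\{\varphi\in E^+:\|\varphi\|=r\}$.
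\end{Lem}

\begin{proof}
For a fixed small $\delta$ we have $\|\Psi_\eps'(u)\|\le\frac14\|u\|+C|g_\delta(|u|)u|_{p'}$. By \eqref{g}, the last norm is at most a constant times the minimum in \eqref{bound}. Now \eqref{bound} follows from Lemma \ref{maxwell} and
\[
u^+-u^-=\Phi_\eps'(u)+\Gamma_\eps'(u)+\Psi_\eps'(u).
\]
The same estimates give $\|\Gamma_\eps'(u)+\Psi_\eps'(u)\|\le\frac12\|u\|$ on a small ball $\|u\|\le r$. So $0$ is the only critical point there, and integration along rays gives $\Gamma_\eps(u)+\Psi_\eps(u)\le\frac14\|u\|^2$ on this ball.
\end{proof}

We also need Lions' lemma \cite{Lions} in the following form.

\begin{Lem}\label{lions}
If $(u_n)$ is bounded in $E$ and $|u_n|_p\not\to0$, then along a subsequence $u_n(\cdot+y_n)\wto U\ne0$ for some $y_n\in\R^3$.
\end{Lem}

\begin{proof}
Tile $\R^3$ by unit cubes $D_j$. The squared Gagliardo norms of $u$ in $H^{1/2}(D_j)$ add up to at most $C\|u\|^2$. Sobolev's inequality on each cube therefore gives $|u|_p^p\le C\|u\|^2\sup_j\|u\|_{L^p(D_j)}^{p-2}$. Translate a cube that nearly attains the supremum to the origin, and use the compact embedding in $L^p_{loc}$.
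\end{proof}

\section{Preliminary results}

\subsection{The limit equation}

For $b\le\mu\le m$, the equation $Lu=\mu g(|u|)u$ has the action
\[
\mathscr T_\mu(u)=\tfrac12\big(\|u^+\|^2-\|u^-\|^2\big)-\mu\int G(|u|).
\]
For a unit vector $e\in E^+$ and a function $V$ with $b\le V\le m$, put
\[
F_{e,V}(z)=\inp ze^2-\tfrac12\|z\|^2-\int VG(|z|),\qquad S(e,V)=\sup_{z\in E}F_{e,V}(z),
\]
and define
\[
\gamma=\inf_eS(e,m).
\]
It will turn out that $\gamma$ is the least energy of \eqref{limit}.

\begin{Lem}\label{level}
\begin{itemize}
\item[$(1)$] For each $e$, the supremum $S(e,m)$ is attained at a nonzero point, and $\limsup_{\eps\to0}S(e,P_\eps)\le S(e,m)$.
\item[$(2)$] If $U\ne0$ is a critical point of $\mathscr T_\mu$, then $\mathscr T_\mu(U)\ge\gamma$. The inequality is strict if $\mu<m$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) Let $b\le V_n\le m$, $V_n\to m$ pointwise, and $F_{e,V_n}(z_n)\ge0$. Then
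\[
\inp{z_n}e^2\ge\tfrac12\|z_n\|^2\ge b\int G(|z_n|).
\]
Suppose that $\|z_n\|\to\infty$ along a subsequence. By the first inequality, any weak limit of $z_n/\|z_n\|$ is nonzero. Since $G(s)/s^2\to\infty$, Fatou's lemma then contradicts the second inequality.

So $z_n\wto z$ along a subsequence, and along it $\limsup F_{e,V_n}(z_n)\le F_{e,m}(z)$, again by Fatou's lemma. Apply this to nearly maximizing points $z_n$, first with $V_n=m$ and then with $V_n=P_{\eps_n}$. The maximum point is nonzero because $F_{e,m}(te)>0$ for small $t>0$.

(2) Consider the quadratic form $B(z)=\|z^+\|^2-\|z^-\|^2-\mu\int g(|U|)|z|^2$. The equation for $U$ says that $U$ is in the kernel of $B$. Hence $U^+\ne0$ and $\mathscr T_\mu(U)=\mu\int\hG(|U|)$. The function $t\mapsto G(\sqrt t)$ is convex, so $G(|z|)\ge\frac12g(|U|)|z|^2-\hG(|U|)$. Therefore, for all $z\in E$ and $t\in\R$,
\[
\mathscr T_\mu(z)-\mathscr T_\mu(U)\le\tfrac12B(z)=\tfrac12B(z-tU)\le\tfrac12\|z^+-tU^+\|^2.
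\]
With $e=U^+/\|U^+\|$, this gives
\[
F_{e,\mu}(z)=\mathscr T_\mu(z)-\|z^+-\inp zee\|^2\le\mathscr T_\mu(U).
\]
Taking for $z$ a maximum point of $F_{e,m}$, we get $\gamma\le\mathscr T_\mu(U)-(m-\mu)\int G(|z|)$, with $z\ne0$.
\end{proof}

The next lemma will be applied to both approximate and exact solutions.

\begin{Lem}\label{compact}
Let $\eps_n\to0$, and let $u_n\in E$ satisfy
\[
\liminf\|u_n\|>0,\qquad\Phi_{\eps_n}'(u_n)\to0,\qquad\limsup\hPhi_{\eps_n}(u_n)\le\gamma.
\]
Then $(u_n)$ is bounded. Along a subsequence, there are $y_n\in\R^3$ and a least energy solution $U$ of \eqref{limit} such that, with $v_n=u_n(\cdot+y_n)$ and $P_n=P_{\eps_n}(\cdot+y_n)$,
\[
\dist(\eps_ny_n,\mathscr P)\to0,\qquad v_n\wto U,\qquad P_n\hG(|v_n|)\to m\hG(|U|)\ \text{ in }L^1.
\]
\end{Lem}

\begin{proof}
Inequality \eqref{bound} shows both that $(u_n)$ is bounded and that $|u_n|_p\not\to0$. Lemma \ref{lions} gives $y_n$ with $v_n\wto U\ne0$. We may assume that $P(\eps_ny_n)\to\mu\in[b,m]$. Then $P_n\to\mu$ locally uniformly, since $P$ is Lipschitz. Also $\Gamma_{\eps_n}'(u_n)\to0$ by Lemma \ref{maxwell}. Testing $\Phi_{\eps_n}'(u_n)$ with $\psi(\cdot-y_n)$, $\psi\in C_c^\infty$, we find $\mathscr T_\mu'(U)=0$. By Lemma \ref{level}(2) and Fatou's lemma,
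\[
\gamma\le\mathscr T_\mu(U)=\mu\int\hG(|U|)\le\liminf\int P_n\hG(|v_n|)\le\limsup\int P_n\hG(|v_n|)\le\gamma.
\]
So equality holds throughout. By Lemma \ref{level}(2), $\mu=m$ and $U$ has least energy. By $(P_0)$, $\dist(\eps_ny_n,\mathscr P)\to0$. Finally, nonnegative functions that converge almost everywhere, with convergence of their integrals, converge in $L^1$.
\end{proof}

\subsection{The auxiliary functional}

Let $\mathscr B_\eps=\{z\in E:\|z\|\le\eps^{-1/2}\}$ and
\[
H_\eps(z)=\tfrac12\|z\|^2+\Gamma_\eps(z)+\Psi_\eps(z)\ge0,
\]
so that $\Phi_\eps(z)=\|z^+\|^2-H_\eps(z)$. On $\mathscr B_\eps$ we have $\|\Gamma_\eps''\|\le C\eps$. From now on $\eps$ is so small that $C\eps\le\frac12$ and $\eps^{-1/2}\ge r$. As $\Psi_\eps$ is convex,
\begin{equation}\label{convex}
\inp{H_\eps'(z)-H_\eps'(\tilde z)}{z-\tilde z}\ge\tfrac12\|z-\tilde z\|^2\qquad(z,\tilde z\in\mathscr B_\eps).
\end{equation}
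For $\varphi\in E^+$ define
\begin{equation}\label{I}
I_\eps(\varphi)=\max_{z\in\mathscr B_\eps}\big\{\Phi_\eps(z)-\|z^+-\varphi\|^2\big\}
=\max_{z\in\mathscr B_\eps}\big\{2\inp z\varphi-H_\eps(z)\big\}-\|\varphi\|^2.
\end{equation}
The function maximized is continuous and strictly concave on a closed ball. So it has a unique maximum point $z_\varphi$.

\begin{Lem}\label{envelope}
The functional $I_\eps$ is $C^1$ on $E^+$, and
\[
\Phi_\eps(z_\varphi)=I_\eps(\varphi)+\tfrac14\|I_\eps'(\varphi)\|^2,\qquad
\Phi_\eps'(z_\varphi)=I_\eps'(\varphi)+\lambda z_\varphi,
\]
where $\lambda\ge0$, and $\lambda=0$ unless $\|z_\varphi\|=\eps^{-1/2}$.
\end{Lem}

\begin{proof}
Maximality gives $\inp{2\varphi-H_\eps'(z_\varphi)}{z-z_\varphi}\le0$ for all $z\in\mathscr B_\eps$. That is, $2\varphi-H_\eps'(z_\varphi)=\lambda z_\varphi$ with $\lambda$ as stated. Adding these inequalities for two points $\varphi,\psi$ and using \eqref{convex}, we get $\|z_\varphi-z_\psi\|\le4\|\varphi-\psi\|$. The last maximum in \eqref{I}, call it $N(\varphi)$, satisfies
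\[
2\inp{z_\varphi}{\psi-\varphi}\le N(\psi)-N(\varphi)\le2\inp{z_\psi}{\psi-\varphi}.
\]
Hence $I_\eps$ is $C^1$ and $I_\eps'(\varphi)=2(z_\varphi^+-\varphi)$. Both identities follow.
\end{proof}

We use the mountain pass theorem in the following form \cite{AR}, \cite[Chapter 2]{Willem}. Let $I$ be $C^1$ on a Hilbert space, with $I(0)=0$ and $I\ge\tau>0$ on the sphere $\|\varphi\|=r$. Suppose that $I(\varphi_*)<0$ for some $\|\varphi_*\|>r$. Then there are $\varphi_k$ with $I'(\varphi_k)\to0$ and $I(\varphi_k)\to\ell$, where $\tau\le\ell\le\max_{0\le t\le1}I(t\varphi_*)$.

\begin{Lem}\label{PS}
There are numbers $c_\eps$ with $\limsup_{\eps\to0}c_\eps\le\gamma$ and, for each small $\eps$, a sequence $(z_k)$ in $\mathscr B_\eps$ such that
\begin{equation}\label{almost}
\liminf_k\|z_k\|>\frac r2,\quad\limsup_k\hPhi_\eps(z_k)\le c_\eps,\quad\limsup_k\|\Phi_\eps'(z_k)\|\le2c_\eps\sqrt\eps.
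\end{equation}
If $\|z_k\|<\eps^{-1/2}$ for all large $k$, then $\Phi_\eps'(z_k)\to0$.
\end{Lem}

\begin{proof}
By Lemma \ref{level}(1), we can choose unit vectors $e_\eps\in E^+$ with $\limsup_{\eps\to0}S(e_\eps,P_\eps)\le\gamma$. From \eqref{I} we read off that $I_\eps(0)=0$, that $I_\eps\ge\Phi_\eps\ge r^2/4$ on the sphere of radius $r$ in $E^+$, and that $I_\eps(\varphi)<0$ for $\|\varphi\|>2\eps^{-1/2}$. Since $2t\inp z{e_\eps}-t^2\le\inp z{e_\eps}^2$ and $\Gamma_\eps\ge0$, we also have $I_\eps(te_\eps)\le S(e_\eps,P_\eps)$ for all $t$.

The mountain pass theorem gives $\varphi_k$ with $I_\eps'(\varphi_k)\to0$ and $I_\eps(\varphi_k)\to c_\eps\in[r^2/4,\,S(e_\eps,P_\eps)]$. Put $z_k=z_{\varphi_k}$. By Lemma \ref{envelope},
\[
\Phi_\eps(z_k)\to c_\eps,\qquad\Phi_\eps'(z_k)-\lambda_kz_k\to0,
\]
and therefore
\[
\hPhi_\eps(z_k)+\tfrac12\lambda_k\|z_k\|^2\to c_\eps.
\]
Both terms on the left are nonnegative, and $\lambda_k\|z_k\|=\sqrt\eps\,\lambda_k\|z_k\|^2$. This proves the last two bounds in \eqref{almost}. The first follows from $\|z_k\|^2\ge2\Phi_\eps(z_k)$. The final assertion holds because $\lambda_k=0$ at interior points.
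\end{proof}

\section{Proof of the main result}

We study all solutions of low energy together. Put
\[
\mathscr S_\eps=\{u\in E\setminus\{0\}:\ \Phi_\eps'(u)=0,\ \Phi_\eps(u)\le c_\eps\}.
\]
By Lemmas \ref{apriori} and \ref{PS}, any sequence $u_n\in\mathscr S_{\eps_n}$ with $\eps_n\to0$ satisfies the hypotheses of Lemma \ref{compact}.

\subsection*{Part 1. Existence}

\begin{Lem}\label{exist}
For all small $\eps$, the set $\mathscr S_\eps$ is not empty.
\end{Lem}

\begin{proof}
For each $\eps$, take $(z_k)$ from Lemma \ref{PS} and pass to a subsequence with $z_k\wto u_\eps$. We claim that, if $\eps$ is small, then $u_\eps\ne0$ and $\|z_k\|<\eps^{-1/2}$ for all large $k$.

Suppose that this fails along some $\eps_n\to0$. By \eqref{almost} we can pick one term $u_n$ from the sequence belonging to $\eps_n$, so that $(u_n)$ satisfies the hypotheses of Lemma \ref{compact} and, for each $n$,
\[
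\text{either}\quad\|u_n\|=\eps_n^{-1/2}\qquad\text{or}\quad\int_{|x|\le n/\eps_n}|u_n|^2\le\frac1n.
\]
Since $(u_n)$ is bounded, the second alternative holds for large $n$. Since $\eps_ny_n$ is bounded, any ball of fixed radius about $y_n$ eventually lies in $\{|x|\le n/\eps_n\}$. Hence $U=0$ in Lemma \ref{compact}, a contradiction.

So $\Phi_\eps'(z_k)\to0$, and $u_\eps\ne0$ is a critical point by the weak continuity of $\Phi_\eps'$. Fatou's lemma gives $\Phi_\eps(u_\eps)=\hPhi_\eps(u_\eps)\le c_\eps$.
\end{proof}

\subsection*{Part 2. Exponential decay}

Since $L(L+2\omega)=-\Delta+\kappa^2$, the operator $L^{-1}$ is convolution with
\[
\mathcal K=(L+2\omega)\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad|\mathcal K(x)|\le K(x):=C\,\frac{1+|x|}{|x|^2}\,e^{-\kappa|x|}.
\]
The function $K_c=e^{c|x|}K$ lies in $L^t$ for $1\le t<3/2$. By Mikhlin's multiplier theorem \cite[Chapter IV]{Stein}, $L^{-1}$ is bounded from $L^q$ to $W^{1,q}$ for $1<q<\infty$. Dominated convergence then gives the following fact.
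\begin{itemize}
\item[$(*)$] If $v_n\in E$, $|Lv_n|\le Ce^{-c|x|}$ and $Lv_n$ converges almost everywhere, then $v_n$ converges in $W^{1,q}$ for $2\le q<\infty$, hence uniformly and in $E$.
\end{itemize}

\begin{Lem}\label{decay}
Let $\eps_n\to0$ and $u_n\in\mathscr S_{\eps_n}$. Along a subsequence, the translates $v_n$ of Lemma \ref{compact} satisfy $|v_n(x)|\le Ce^{-c|x|}$ with $C$ independent of $n$, and $v_n\to U$ in $W^{1,q}$ for $2\le q<\infty$.
\end{Lem}

\begin{proof}
We have $Lv_n=M_nv_n+P_ng(|v_n|)v_n$, where $M_n=M_{\eps_n}[u_n](\cdot+y_n)$ and $|M_n|_6\to0$. For $\delta,R>0$ put
\[
\Omega_n=\{x:|x|>R\text{ or }|v_n(x)|>R\},\qquad W_n=|M_n|+m\delta+m\,g_\delta(|v_n|)\mathbf 1_{\Omega_n}.
\]
From $v_n=\mathcal K*Lv_n$ we obtain
\begin{equation}\label{sub}
|v_n|\le f_0+\Lambda_n|v_n|,
\end{equation}
where $\Lambda_nf=K*(W_nf)$ and $f_0=m\,g(R)R\,K*\mathbf 1_{\{|x|\le R\}}$.

Let $X$ be the space with norm $\|f\|_X=|e^{c|x|}f|_\infty$, and note that $f_0\in X$. We use the inequalities of H\"older and Young, together with $e^{c|x|}\le e^{c|x-y|}e^{c|y|}$. They show that, both on $L^2$ and on $X$, the norm of $\Lambda_n$ is at most
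\[
|K_c|_{6/5}|M_n|_6+m\delta|K_c|_1+m|K_c|_{p/2}\Big(C_\delta\int_{\Omega_n}\hG(|v_n|)\Big)^{(p-2)/p}.
\]
Here we used \eqref{g}, and $|K_c|_{p/2}$ is finite because $p<3$.

The functions $P_n\hG(|v_n|)$ converge in $L^1$, $P_n\ge b$, and $\{|v_n|>R\}$ has measure at most $C/R^2$. So the last integral tends to $0$ as $R\to\infty$, uniformly in $n$. Choosing first $\delta$ and then $R$, we make both operator norms at most $\frac12$ for all large $n$.

Since $\Lambda_n$ preserves order, we can iterate \eqref{sub}. The remainder $\Lambda_n^N|v_n|$ tends to $0$ in $L^2$ as $N\to\infty$, so
\[
|v_n|\le\sum_{j\ge0}\Lambda_n^jf_0\le2\|f_0\|_X\,e^{-c|x|}.
\]
This bound gives $|M_n|_\infty\le C\eps_n^2$. Hence $|Lv_n|\le Ce^{-c|x|}$ and $Lv_n\to mg(|U|)U$ almost everywhere. Now apply $(*)$.
\end{proof}

The sequences in Lemma \ref{decay} were arbitrary. So, for all small $\eps$, every $u\in\mathscr S_\eps$ belongs to each $W^{1,q}$, $2\le q<\infty$, and $|u|$ attains its maximum.

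\subsection*{Part 3. Concentration and compactness}

\begin{Lem}\label{conc}
In Lemma \ref{decay}, one may take for $y_n$ any prescribed maximum points of $|u_n|$. Consequently, for small $\eps$, uniformly over $u\in\mathscr S_\eps$ and maximum points $y$ of $|u|$,
\begin{equation}\label{uniform}
|u(x)|\le Ce^{-c|x-y|},\qquad\dist(\eps y,\mathscr P)=o(1)\quad\text{as }\eps\to0.
\end{equation}
\end{Lem}

\begin{proof}
If $\xi_n$ is a maximum point of $|u_n|$, then $Ce^{-c|\xi_n-y_n|}\ge|v_n|_\infty\to|U|_\infty>0$. So $\xi_n-y_n\to\xi$ along a subsequence. Replace $y_n$ by $\xi_n$ and $U$ by $U(\cdot+\xi)$, and enlarge $C$.

If \eqref{uniform} failed, there would be $\eps_n\to0$, $u_n\in\mathscr S_{\eps_n}$ and maximum points $y_n$ that violate the first bound with $C=n$, or for which $\eps_ny_n$ stays away from $\mathscr P$. Either case contradicts what was just proved.
\end{proof}

\begin{Lem}\label{set}
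For all small $\eps$, the set $\mathscr S_\eps$ is compact in $W^{1,q}$ for $2\le q<\infty$.
\end{Lem}

\begin{proof}
Fix $\eps$. As $\mathscr P$ is bounded, \eqref{uniform} and \eqref{eq} give $|u|+|Lu|\le C_\eps e^{-c|x|}$ for all $u\in\mathscr S_\eps$. So any sequence $(u_n)$ in $\mathscr S_\eps$ is bounded in $H^1$, and a subsequence converges almost everywhere to some $u$. By dominated convergence, $M_\eps[u_n]\to M_\eps[u]$ pointwise. Hence $Lu_n$ converges almost everywhere, and $(*)$ gives $u_n\to u$ in each $W^{1,q}$ and in $E$. The limit is a critical point with $\|u\|\ge r$ and $\Phi_\eps(u)\le c_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{exist} and \ref{set}, $\Phi_\eps$ attains its minimum on $\mathscr S_\eps$, and the minimizers form a compact set in each $W^{1,q}$. Nonzero solutions outside $\mathscr S_\eps$ have energy above $c_\eps$. So these minimizers are exactly the least energy solutions of \eqref{eq}. Putting $w_\eps(x)=u(x/\eps)$ and $x_\eps=\eps y$, we obtain existence and $(ii)$. Lemmas \ref{decay} and \ref{conc} give $(iii)$ and $(iv)$.

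It remains to prove the differentiability assertions in $(i)$. Let $u\in\mathscr S_\eps$ and $h=Lu=M_\eps[u]u+P_\eps g(|u|)u$. We have $u\in W^{1,6}\subset C^{0,1/2}$. The potential $M_\eps[u]$ is Lipschitz, being $Q_\eps$ times the Newtonian potential of a bounded integrable function. So $h$ is locally H\"older continuous on $\{u\ne0\}$, and on all of $\R^3$ if $g(|z|)z$ is H\"older continuous near $0$. Now $u=(L+2\omega)\psi$, where $(-\Delta+\kappa^2)\psi=h$. By interior Schauder regularity \cite{GT}, $\psi$ is $C^2$, and $u$ is $C^1$, on any open set where $h$ is locally H\"older continuous.

Finally, let $u(x_0)=0$. Then $|h(x_0+y)|\le C|y|^{1/2}$, and $|\nabla^j\mathcal K(y)|\le C|y|^{-2-j}$ for $j\le2$. Splitting the integral $u=\mathcal K*h$ at $|y|=2|x|$ gives
\[
\Big|u(x_0+x)-\int\big(x\cdot\nabla\mathcal K(-y)\big)h(x_0+y)\,dy\Big|\le C|x|^{3/2}.
\]
So $u$ is differentiable at $x_0$ as well.
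\end{proof}

\begin{thebibliography}{99}

\bibitem{Abenda} S. Abenda, Solitary waves for Maxwell-Dirac and Coulomb-Dirac models, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 68 (1998), 229--244.

\bibitem{Ack1} N. Ackermann, On a periodic Schr\"odinger equation with nonlocal superlinear part, Math. Z. 248 (2004), 423--443.

\bibitem{Ack2} N. Ackermann, A nonlinear superposition principle and multibump solutions of periodic Schr\"odinger equations, J. Funct. Anal. 234 (2006), 277--320.

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, Dual variational methods in critical point theory and applications, J. Funct. Anal. 14 (1973), 349--381.

\bibitem{BX} T. Bartsch and T. Xu, Strongly localized semiclassical states for nonlinear Dirac equations, arXiv:2006.07545.

\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.

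\bibitem{CL} W. Chen and C. Li, Methods on Nonlinear Elliptic Equations, AIMS, 2010.

\bibitem{Ding} Y. Ding, Semi-classical ground states concentrating on the nonlinear potential for a Dirac equation, J. Differential Equations 249 (2010), 1015--1034.

\bibitem{DWX} Y. Ding, J. Wei and T. Xu, Existence and concentration of semi-classical solutions for a nonlinear Maxwell-Dirac system, J. Math. Phys. 54 (2013), 061505.

\bibitem{DX} Y. Ding and T. Xu, On semi-classical limits of ground states of a nonlinear Maxwell-Dirac system, Calc. Var. Partial Differential Equations 51 (2014), 17--44; arXiv:1412.5061.

\bibitem{DX2} Y. Ding and T. Xu, On the concentration of semi-classical states for a nonlinear Dirac-Klein-Gordon system, J. Differential Equations 256 (2014), 1264--1294; arXiv:1501.04068.

\bibitem{DYD} Y. Ding, Y. Yu and X. Dong, Multiplicity and concentration of semi-classical solutions to nonlinear Dirac-Klein-Gordon systems, Adv. Nonlinear Stud. 22 (2022), doi:10.1515/ans-2022-0011.

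\bibitem{EGS} M. J. Esteban, V. Georgiev and E. S\'er\'e, Stationary solutions of the Maxwell-Dirac and the Klein-Gordon-Dirac equations, Calc. Var. Partial Differential Equations 4 (1996), 265--281.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Gross} L. Gross, The Cauchy problem for the coupled Maxwell and Dirac equations, Comm. Pure Appl. Math. 19 (1966), 1--15.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{Moreau} J.-J. Moreau, Proximit\'e et dualit\'e dans un espace hilbertien, Bull. Soc. Math. France 93 (1965), 273--299.

\bibitem{Schechter} M. Schechter, A bounded mountain pass lemma without the (PS) condition and applications, Trans. Amer. Math. Soc. 331 (1992), 681--703.

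\bibitem{SM} C. Sparber and P. Markowich, Semiclassical asymptotics for the Maxwell-Dirac system, J. Math. Phys. 44 (2003), 4555--4572.

\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{SW} A. Szulkin and T. Weth, Ground state solutions for some indefinite variational problems, J. Funct. Anal. 257 (2009), 3802--3822.

\bibitem{Toland} J. F. Toland, Duality in nonconvex optimization, J. Math. Anal. Appl. 66 (1978), 399--415.

\bibitem{Willem} M. Willem, Minimax Theorems, Birkh\"auser, 1996.

\bibitem{ZTZ} J. Zhang, X. Tang and W. Zhang, Ground state solutions for a class of nonlinear Maxwell-Dirac system, Topol. Methods Nonlinear Anal. 46 (2015), 785--798.

\end{thebibliography}

\end{document}
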